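\documentclass[a4paper,12pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},heightrounded,textwidth=400pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem 1}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{{\left|#1\right|}}

\begin{document}

\title[Minor obstructions to non-repetitive choosability]{Trees and garlands are the only minor obstructions to non-repetitive choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex coloring of a graph is non-repetitive if no path reads the same sequence of colors on its two halves.
We determine all minor-closed classes of graphs that can be colored non-repetitively from arbitrary lists of some fixed size.
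These are exactly the classes that omit some tree and some garland, where a garland is obtained by gluing copies of $K_{2,t}$ in a row.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple.
A \emph{path} is a non-empty sequence of distinct vertices in which consecutive vertices are adjacent, and $\norm{P}$ is the number of vertices of a path $P$.
A \emph{minor} of $G$ is a graph obtained from a subgraph of $G$ by contracting edges.
A class of graphs is \emph{minor-closed} if it contains all minors of its members.

In a path $(x_1,\ldots,x_{2n})$, we call the vertices $x_j$ and $x_{n+j}$ \emph{partners}.
A vertex coloring is \emph{non-repetitive} if each path with an even number of vertices has two partners of different colors.
Thue~\cite{Thue} showed that three colors suffice for every path.
Alon et~al.~\cite{AGHR} brought the notion to general graphs and showed that $O(\Delta^2)$ colors suffice for maximum degree $\Delta$.
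Dujmovi\'c et~al.~\cite{DEJWW} proved that a bounded number of colors suffices in each minor-closed class other than the class of all graphs.
See Wood~\cite{Wood} for a survey.

A \emph{$k$-list assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors.
We write $M \subseteq L$ if $M(v) \subseteq L(v)$ for all $v$, and we call the passage from $L$ to $M$ \emph{filtering}.
An assignment $M$ is \emph{non-repetitive} if every choice of one color from each list is a non-repetitive coloring.
A graph is \emph{non-repetitively $(k:m)$-choosable} if each of its $k$-list assignments can be filtered to a non-repetitive $m$-list assignment.
For $m=1$ we say that it is \emph{non-repetitively $k$-choosable}.

Far fewer graphs can be colored from short lists.
Grytczuk et~al.~\cite{GPZ} proved that lists of size four are enough for paths, see also Rosenfeld~\cite{Ros26} for lists of size three.
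Lists of bounded size are enough for graphs of bounded degree, for graphs of bounded tree-depth, and for a combination of the two introduced by Fiorenzi et~al.~\cite{FOOZ}.
The same authors found that no bounded size is enough for all trees.
Dujmovi\'c et~al.~\cite{DJKW} then asked what happens for graphs of bounded pathwidth.
G\k{a}gol et~al.~\cite{GJKM} gave a positive answer for trees of bounded pathwidth, and a negative answer for graphs of pathwidth two.

Their counterexamples are subgraphs of the following graphs.
The \emph{garland} $N_t$ has vertices $u_0,\ldots,u_t$ and, for each $j \in \set{1,\ldots,t}$, a set of $t$ further vertices whose only neighbors are $u_{j-1}$ and $u_j$.
See Figure~\ref{fig:garland}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \j in {0,1,2,3} {
  \foreach \y in {-0.75,-0.25,0.25,0.75} {
    \draw (2*\j,0) -- (2*\j+1,\y) -- (2*\j+2,0);
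    \filldraw[fill=white] (2*\j+1,\y) circle (2.2pt);
  }
}
\foreach \j in {0,1,2,3,4} {
  \fill (2*\j,0) circle (2.8pt);
  \node at (2*\j,-0.55) {\small $u_{\j}$};
}
\end{tikzpicture}
\caption{The garland $N_4$.}
\label{fig:garland}
\end{figure}

These results leave open which minor-closed classes admit lists of bounded size.
To our knowledge, this was unknown even for outerplanar graphs of bounded pathwidth.
We answer the question for all minor-closed classes.

\begin{theorem}\label{thm:main}\leavevmode\newline
For a minor-closed class $\mathcal{C}$, the following are equivalent.
\begin{itemize}
\item[(a)] For some $k$, all graphs in $\mathcal{C}$ are non-repetitively $k$-choosable.
\item[(b)] Some tree is not in $\mathcal{C}$, and some garland is not in $\mathcal{C}$.
\item[(c)] For some polynomial $f$ and every $m \geq 1$, all graphs in $\mathcal{C}$ are non-repetitively $(f(m):m)$-choosable.
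\end{itemize}
\end{theorem}

The method comes from Gutowski's proof~\cite{Gutowski} that repetitions on the faces of a plane graph can be avoided with lists of bounded size.
There, a face controls the lists of its regular vertices and accepts any colors on its special vertices.
A vertex is regular for few faces, although it may be special for many, and a bounded number of filtering rounds serves all the faces.
We apply this scheme to pairs of subpaths in place of faces.
Repeated filtering was used earlier by G\k{a}gol et~al.~\cite{GJKM}, from whom we also take the idea of focusing on the part of a path that lies on its lowest level.

We rely on four known facts.
The first one consists of the two lower bounds mentioned above.

\begin{theorem}[Fiorenzi et~al.~\cite{FOOZ}, G\k{a}gol et~al.~\cite{GJKM}]\label{thm:lower}\leavevmode\newline
For every $k$, there are a tree and a garland, neither of which is non-repetitively $k$-choosable.
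\end{theorem}

A \emph{layout of width $w$} assigns to each vertex $v$ a finite non-empty interval of integers $I(v)$, so that adjacent vertices get intersecting intervals and each integer lies in at most $w$ intervals.
Thus, a graph has such a layout exactly when its pathwidth is less than $w$.
For a connected subgraph $B$, the union $I(B)$ of the intervals of its vertices is again an interval.

\begin{theorem}[Bienstock, Robertson, Seymour, Thomas~\cite{BRST}]\label{thm:forest}\leavevmode\newline
If a tree $F$ is not a minor of $G$, then $G$ has a layout of width $\norm{V(F)}$.
\end{theorem}

An orientation of a graph is \emph{bipolar} if it is acyclic and has exactly one source and exactly one sink.

\begin{theorem}[Lempel, Even, Cederbaum~\cite{LEC}]\label{thm:bipolar}\leavevmode\newline
For each edge $pq$ of a $2$-connected graph, the graph has a bipolar orientation with source $p$ and sink $q$.
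\end{theorem}

As $p$ and $q$ have degree at least two, this orientation stays bipolar when the edge $pq$ is deleted.

An \emph{$h$-leveling} of $G$ gives each vertex a \emph{level} in $\set{1,\ldots,h}$.
Let $G_i$ be the subgraph induced by the vertices of level at least $i$.
A vertex $v$ of $G_i$ \emph{sees} a vertex $z$ of level $i$ if some path from $v$ to $z$ in $G_i$ has no internal vertex of level $i$.
In particular, every vertex sees itself.
The last fact is a variant of a decomposition used by Dujmovi\'c et~al.~\cite{DJKW}.
We prove it in this form in Appendix~\ref{app:layout}.

\begin{theorem}[after Dujmovi\'c, Joret, Kozik, Wood~\cite{DJKW}]\label{thm:layout}\leavevmode\newline
A graph $G$ with a layout of width $w$ has a $w$-leveling in which, for every $i$, each vertex of $G_i$ sees at most $3w$ vertices of level $i$.
\end{theorem}

\section{Result}

The proof is organized around one definition.
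Given a leveling, an \emph{arch} of level $i$ is a path in $G_i$ whose first and last vertices have level $i$.
A single vertex is an arch.
The leveling is \emph{$c$-tame} if:
\begin{itemize}
\item[(T1)] for every $i$, each vertex of $G_i$ sees at most $c$ vertices of level $i$,
\item[(T2)] for every $g$ and all vertices $u$ and $v$, at most $c^g$ arches with $g$ vertices start in $u$ and end in $v$.
\end{itemize}

We first show that excluding a tree and a garland gives a tame leveling with a bounded number of levels.
Lemma~\ref{lem:bundle} identifies the subgraphs, called bundles, that can spoil (T2).
Lemmas~\ref{lem:thread} and~\ref{lem:garland} string many distant bundles into a garland, and Lemma~\ref{lem:leveling} builds the leveling.

Then we filter the lists.
Lemma~\ref{lem:constraint} satisfies any family of constraints in which each vertex is regular for few constraints.
Lemma~\ref{lem:arch} extracts one constraint from each path, and splits these constraints into $2h$ such families, where $h$ is the number of levels.
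Each family has its own division into regular and special vertices, and gets its own round of filtering.

Fix $t \geq 1$.
A \emph{bundle} consists of a tree with exactly $2t+2$ leaves and one more vertex, the \emph{apex}, adjacent to these leaves.

\begin{lemma}[Bundle Lemma]\label{lem:bundle}\leavevmode
\begin{itemize}
\item[(i)] For distinct vertices $a$ and $b$ of a bundle, the bundle contains disjoint connected vertex sets $X \ni a$ and $Y \ni b$, and $t$ further vertices, each with a neighbor in $X$ and a neighbor in $Y$.
\item[(ii)] If no subgraph of $H$ is a bundle, then for all $u$, $v$, and $g$, at most $(8t+8)^g$ paths in $H$ with $g$ vertices start in $u$ and end in $v$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $Z$ be the tree of the bundle.
If one of the two vertices, say $a$, is the apex, put $X=\set{a}$ and $Z'=Z$.
Otherwise, delete from $Z$ an edge of the path between $a$ and $b$.
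Both components contain a leaf of $Z$.
By symmetry, assume that the component $Z'$ that contains $b$ has at least $t+1$ leaves of $Z$.
Let $X$ consist of the other component and the apex.
In both cases, take $t$ leaves of $Z$ that lie in $Z'$ and differ from $b$, and let $Y$ be the rest of $Z'$.

(ii) For a path $(x_1,\ldots,x_g)$ from $u$ to $v$, let $d_j$ be the distance from $x_j$ to $v$ in $H-\set{x_1,\ldots,x_{j-1}}$.
We have $0 \leq d_j \leq g-j$ and $d_{j+1} \geq d_j-1$.
Hence, the numbers $d_j+j$ form a non-decreasing sequence in $\set{1,\ldots,g}$, and there are at most $4^g$ such sequences.

Given this sequence and $x_1,\ldots,x_j$, the vertex $x_{j+1}$ is a neighbor of $x_j$ at distance $d_{j+1}$ from $v$ in $H-\set{x_1,\ldots,x_j}$.
Suppose that there are $2t+2$ such neighbors.
They have equal depth in a breadth-first search tree of this graph rooted at $v$.
So, they are exactly the leaves of the smallest subtree that contains them, and we get a bundle with apex $x_j$.
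Thus, each step has fewer than $2t+2$ options, and the bound follows.
\end{proof}

In a graph with a layout, a family of bundles is \emph{scattered} if no interval $I(v)$ meets $I(B)$ for two different bundles $B$ of the family.
Scattered bundles are pairwise vertex disjoint.

\begin{lemma}[Threading Lemma]\label{lem:thread}
Let $H$ have a bipolar orientation and a layout of width $w$.
Let $r \geq 1$ and $d=2w+2$.
Given $r\,d^{d^{r^2}}$ scattered bundles in $H$, some path in $H$ contains an edge from each of $r$ of them.
\end{lemma}
\begin{proof}
We begin with the standard star--comb argument.
A \emph{comb} consists of a path, the \emph{spine}, and of pairwise disjoint paths, the \emph{teeth}, each of which meets the spine exactly in its first vertex.
Consider a connected subgraph with $d^j$ \emph{terminals}, taken from $d^j$ different bundles.
We claim that it contains a comb with $j$ teeth that end in terminals.

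Let $T$ be a minimal subtree that contains the terminals, so that all leaves of $T$ are terminals.
A vertex $v$ of degree $e$ in $T$ starts $e$ paths that are otherwise disjoint and end in different bundles.
At most one of these bundles has an interval that meets $I(v)$.
A path to any other one has a vertex whose interval contains $\min I(v)-1$ or $\max I(v)+1$.
Hence, $e \leq 2w+1 < d$.
Suppress all non-terminal vertices of degree two.
The resulting tree has at least $d^j$ vertices and maximum degree less than $d$, so it has a path with $j$ vertices.
The corresponding path of $T$ is the spine.
Each of these $j$ vertices is a terminal, or has a branch that leaves the spine and leads to a terminal.
This proves the claim.

Pick one edge in each bundle.
Write $e \prec e'$ if there is a directed path from the head of $e$ to the tail of $e'$.
As the orientation is acyclic, this is a strict partial order, and each chain lies on a path.
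So, we may assume that there is no chain of size $r$.
Then there is an antichain $E$ of size $d^{d^{r^2}}$.

Let $X$ be the set of vertices from which some tail of an edge of $E$ can be reached, and let $Y=V(H)\setminus X$.
Every edge of $E$ goes from $X$ to $Y$.
The set $X$ is closed under taking in-neighbors, so each of its vertices is joined to the source inside $X$.
Likewise, each vertex of $Y$ is joined to the sink inside $Y$.
Thus, both sets are connected.

Apply the claim to the tails of $E$ in $H[X]$, and keep the $d^{r^2}$ edges at which the teeth end.
Apply it again to their heads in $H[Y]$.
We get two disjoint spines joined by $r^2$ disjoint paths, each through an edge of $E$.
By the Erd\H{o}s--Szekeres theorem, $r$ of these paths meet the two spines in the same order or in opposite orders.
They are the rungs of a subdivided ladder, and a path that zigzags along this ladder contains all of them.
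\end{proof}

\begin{lemma}[Garland Lemma]\label{lem:garland}
Let $H$ have a layout of width $w$.
If a path in $H$ contains an edge from each of $2(3t)^{2w}$ scattered bundles, then $N_t$ is a minor of $H$.
\end{lemma}
\begin{proof}
For a bundle $B$, let $S(B)$ be the set of vertices whose intervals contain an endpoint of $I(B)$.
We have $\norm{S(B)} \leq 2w$.
If $I(z)$ is disjoint from $I(B)$, then every path from $z$ to $B$ meets $S(B)$ in a vertex other than $z$.

Put $r_k=2(3t)^k$.
We show by induction on $k$ that $N_t$ is a minor of $H$ whenever some path $P$ contains an edge of $B$ and at most $k$ vertices of $S(B)$, for each of $r_k$ scattered bundles $B$.
The case $k=2w$ is the lemma.
For $k=0$ there is no such path, because a path from $B$ to another bundle meets $S(B)$.

Let $k \geq 1$.
The \emph{span} of $B$ is the subpath of $P$ between the first and the last vertex of $B$ on $P$.
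These two vertices are distinct.
Suppose that bundles $B_1,\ldots,B_t$ have pairwise disjoint spans, in this order along $P$, with first vertices $a_j$ and last vertices $b_j$.
Lemma~\ref{lem:bundle}(i) gives sets $X_j \ni a_j$ and $Y_j \ni b_j$ in $B_j$, with $t$ common neighbors in $B_j$.
The internal vertices of the subpath of $P$ from $b_j$ to $a_{j+1}$ avoid all $t$ bundles.
Contract this subpath, together with $Y_j$ and $X_{j+1}$, to a vertex $u_j$.
Contract $X_1$ to $u_0$, and $Y_t$ to $u_t$.
The result contains $N_t$.

Otherwise, fewer than $t$ vertices of $P$ meet all the spans, so some vertex $z$ lies in at least $3r_{k-1}$ spans.
Among the corresponding bundles, discard the one, if any, whose interval meets $I(z)$.
For each remaining bundle $B$, both components of $P-z$ meet $S(B)$, and one of them contains an edge of $B$.
Hence, one component contains an edge of $B$ and at most $k-1$ vertices of $S(B)$ for at least $(3r_{k-1}-1)/2 \geq r_{k-1}$ bundles $B$.
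We apply induction to this component.
\end{proof}

\begin{lemma}[Leveling Lemma]\label{lem:leveling}
For all $w$ and $t$ there is $h$ such that every graph with a layout of width $w$ and with no $N_t$ minor has a $(3w+8t+8)$-tame $h$-leveling.
\end{lemma}
\begin{proof}
We use induction on $w$.
For $w=0$ the graph is empty.
Conditions (T1) and (T2) concern one component at a time, so let $G$ be connected.

Choose vertices $p$ and $q$ with $\min I(G) \in I(p)$ and $\max I(G) \in I(q)$.
If $p=q$, let $H$ be this single vertex.
Otherwise, take the block of $G+pq$ that contains the edge $pq$, and let $H$ be the subgraph of $G$ induced by its vertices.
Then $H$ is a vertex, or an edge, or has a bipolar orientation by Theorem~\ref{thm:bipolar}.
In each case, $H$ is connected, $I(H)=I(G)$, and every component of $G-V(H)$ has exactly one neighbor in $H$.

By Lemmas~\ref{lem:thread} and~\ref{lem:garland}, every scattered family of bundles in $H$ has size less than some $K$ that depends only on $w$ and $t$.
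For a bundle $B$ in $H$, let $J(B)$ be the union of all intervals $I(v)$ that meet $I(B)$.
Bundles with pairwise disjoint intervals $J(B)$ are scattered.
Hence, some set of fewer than $K$ integers meets all intervals $J(B)$.
Let $X$ be the set of vertices whose intervals contain one of these integers.
Then $\norm{X} \leq Kw$, and for every bundle $B$ in $H$ there is $x \in X$ such that $I(x)$ meets $I(B)$.

Let $S$ be the set of vertices whose intervals contain an endpoint of $I(x)$ for some $x \in X$.
We have $X \subseteq S$ and $\norm{S} \leq 2Kw^2$.
A vertex $v \notin S$ is of one of two kinds:
\begin{itemize}
\item \emph{inner}, if $I(v) \subseteq I(x)$ for some $x \in X$,
\item \emph{outer}, if $I(v)$ is disjoint from $I(x)$ for all $x \in X$.
\end{itemize}
No edge joins an inner vertex with an outer one.
Let $U$ be the set of outer vertices of $H$, and let $G'=G-S-U$.
We make three observations.

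First, $G[U]$ contains no bundle, by the choice of $X$.

Second, the layout of $G'$ has width $w-1$.
Indeed, an integer of $I(G)$ either lies in $I(x)$ for some $x \in X$, or lies in the interval of a vertex of $H$ that is not inner.
In both cases, it lies in the interval of a vertex of $S \cup U$.

Third, each component of $G'$ has at most one neighbor in $U$.
A component with such a neighbor consists of outer vertices.
So, it avoids $H$, and is contained in a component of $G-V(H)$.

Give the vertices of $S$ pairwise distinct levels among the first $2Kw^2$.
Use the next $w$ levels for $G[U]$, according to Theorem~\ref{thm:layout}.
Use the subsequent levels for $G'$, according to the induction hypothesis.
Both conditions hold trivially for the levels of $S$, and by induction for the levels of $G'$.

Let $i$ be one of the levels used for $U$.
The graph $G_i$ avoids $S$, so by the third observation a path in $G_i$ with both ends in $U$ stays in $U$.
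Thus, (T2) follows from Lemma~\ref{lem:bundle}(ii), and (T1) for vertices of $U$ follows from Theorem~\ref{thm:layout}.
For a vertex $v$ of $G'$, all paths in $G_i$ from $v$ to $U$ enter $U$ at the same vertex, and this vertex sees every vertex of level $i$ that $v$ sees.
\end{proof}

We turn to filtering.
A \emph{constraint} of size $s \geq 1$ is a set of $s$ pairwise disjoint pairs of vertices.
A list assignment \emph{satisfies} it if the two vertices of some pair have disjoint lists.
A satisfied constraint stays satisfied under further filtering.

Suppose that each vertex is given a \emph{stage} in $\set{0,1,2,\ldots}\cup\set{\infty}$.
A vertex of a constraint is \emph{regular} for it if its stage is the largest in this constraint, and \emph{special} otherwise.
A family of constraints is \emph{$D$-sparse} if the stages can be chosen so that:
\begin{itemize}
\item each pair of each constraint contains a vertex regular for this constraint,
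\item for every $s$, each vertex is regular for at most $D^s$ constraints of size $s$.
\end{itemize}
A vertex may be special for any number of constraints.
For a positive integer $D$, define
$$f_D(m)=4Dm^2\text{.}$$
The proof of the next lemma runs Rosenfeld's counting argument~\cite{Ros20} once for each stage.

\begin{lemma}[Constraint Filtering Lemma]\label{lem:constraint}
Given a $D$-sparse family of constraints, every $f_D(m)$-list assignment can be filtered to an $m$-list assignment that satisfies all of them.
\end{lemma}
\begin{proof}
Put $k=f_D(m)$ and $Q=\binom{k}{m}$.
Each list has $Q$ subsets of size $m$.
At most $Qm^2/k=Q/(4D)$ of them meet a given set of $m$ colors.

We process the stages in increasing order.
Let $W$ be the set of vertices of the current stage, and assume that sublists are already fixed for the earlier stages.
For $U \subseteq W$, a choice of sublists of size $m$ on $U$ is \emph{good} if, together with the fixed sublists, it satisfies every constraint whose regular vertices all lie in $U$.
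Let $\gamma(U)$ be the number of good choices, so $\gamma(\emptyset)=1$.
It is enough to show that
$$\gamma(U) \geq \tfrac{Q}{2}\,\gamma(U\setminus\set{v}) \quad\text{for all } v \in U \subseteq W\text{,}$$
as this gives $\gamma(W)>0$.
We use induction on $\norm{U}$.

There are $Q\gamma(U\setminus\set{v})$ choices on $U$ that are good on $U\setminus\set{v}$.
If such a choice is not good, then it violates a constraint $C$ whose regular vertices lie in $U$ and include $v$.
Fix $C$, and let $s$ be its size.
Form a set $R \ni v$ by taking one regular vertex from each pair of $C$.
Our choice is good on $U \setminus R$, and by induction
$$\gamma(U\setminus R) \leq (2/Q)^{s-1}\gamma(U\setminus\set{v})\text{.}$$
Once the choice on $U\setminus R$ is known, the sublist of each vertex of $R$ has to meet a known set of $m$ colors.
Thus, the number of choices that we lose is at most
$$\sum_{s\geq1} D^s\left(\frac{Q}{4D}\right)^{s}\left(\frac{2}{Q}\right)^{s-1}\gamma(U\setminus\set{v})=\frac{Q}{2}\,\gamma(U\setminus\set{v})\text{,}$$
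and the inequality follows.
\end{proof}

For positive integers $h$ and $c$, define
$$\alpha=2hc^3\text{,}\qquad D=\left(64c^4\alpha^4\right)^{2^{h+2}}\text{,}\qquad f_{h,c}=\underbrace{f_D\circ\cdots\circ f_D}_{2h}\text{.}$$
The function $f_{h,c}$ is a polynomial of degree $4^h$.

\begin{lemma}[Arch Filtering Lemma]\label{lem:arch}
A graph with a $c$-tame $h$-leveling is non-repetitively $(f_{h,c}(m):m)$-choosable.
\end{lemma}
\begin{proof}
For a vertex $v$ of $G_i$, let $R_i(v,g)$ be the set of vertices $z$ of level $i$ such that $v$ and $z$ lie in a connected subgraph of $G_i$ with at most $g$ vertices of level $i$.
An \emph{$i$-link} between vertices $v$ and $z$ is a sequence of arches contained in $G_i$, in which consecutive arches intersect, the first contains $v$, and the last contains $z$.
Its \emph{length} is the sum of the numbers of vertices of these arches.
We need four estimates.
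\begin{itemize}
\item[(1)] $\norm{R_i(v,g)} \leq c^g$.
\item[(2)] Each vertex lies on at most $\alpha^g$ arches with at most $g$ vertices.
\item[(3)] At most $(4\alpha)^g$ vertices have an $i$-link of length at most $g$ to a given vertex $z$.
\item[(4)] Each path $P$ has a subpath that is an arch with at least $\norm{P}/2^h$ vertices.
\end{itemize}

For (1), list the vertices of level $i$ on a path from $v$ to $z$ in the subgraph, and repeat $z$ until there are $g$ terms.
The vertex $v$ sees the first term, and each term sees the next one, so (T1) applies.

For (2), choose the level $i$ of the arch, and its two ends in $R_i(v,g)$, where $v$ is the given vertex.
By (T2), there are at most $h\cdot c^{2g}\cdot gc^g \leq \alpha^g$ arches in total.

For (3), there are fewer than $2^g$ sequences of sizes of the arches.
Follow the link from $z$.
An arch of size $j$ through the current vertex, and the next vertex on this arch, can be chosen in at most $j\alpha^j \leq (2\alpha)^j$ ways.

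For (4), the subpath between the first and the last vertex of the smallest level on $P$ is an arch.
Its removal leaves at most two paths, each with fewer levels.
By induction, $P$ splits into fewer than $2^h$ arches.

Let $\delta_i(v)$ be the smallest length of an $i$-link between $v$ and a vertex of level $i$, or $\infty$ if there is no such link.
Put $\sigma_i(v)=\lfloor\log_2\delta_i(v)\rfloor$, with $\sigma_i(v)=\infty$ when $\delta_i(v)=\infty$.

Now we define the constraints.
Let $P$ be a path with an even number of vertices, and let $i$ be the smallest level on $P$.
Let $A$ be the subpath of $P$ between the first and the last vertex of level $i$, and put $b=\norm{A}$.
As $A$ is an arch, $\delta_i \leq b$ on $A$.
One half of $P$ contains at least $b/2$ vertices of $A$, and their partners form a subpath of $P$.
By (4), this subpath contains an arch $B$ with
$$b/2^{h+1} \leq \norm{B} \leq b\text{.}$$
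All partners of the vertices of $B$ lie on $A$.
There are two cases.

Suppose that $\delta_i(v) \leq 2b$ for some $v$ on $B$.
Pair each vertex of $B$ with its partner, and put this constraint in the \emph{near} family $\mathcal{N}_i$.

Suppose that $\delta_i>2b$ on all of $B$.
For $u$ and $v$ on $B$ we have $\delta_i(u) \leq \delta_i(v)+\norm{B} \leq 2\delta_i(v)$.
Hence, $\sigma_i$ takes at most two values on $B$, and they are larger than all its values on $A$.
Take a value attained by at least half of the vertices of $B$.
Pair each vertex of $B$ that has this value with its partner, and put this constraint in the \emph{far} family $\mathcal{F}_i$.

We claim that each of these $2h$ families is $D$-sparse.
For $\mathcal{N}_i$ we give all vertices the same stage, so that all vertices of a constraint are regular.
For $\mathcal{F}_i$ we use the stages $\sigma_i$, so that the vertices taken from $B$ are regular and their partners are special.
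In both cases, each pair contains a regular vertex.

Fix one of the families, a vertex $x$, and a size $s$, and put $g=2^{h+2}s$.
Consider a constraint of size $s$ for which $x$ is regular, and let $P$, $A$, and $B$ be paths that produced it.
We have $\norm{B} \leq \norm{A} \leq g$.
The pairs respect the order of vertices on $A$ and on $B$.
So, the constraint is determined by $A$, $B$, and a subset of each, and there are at most $4^g$ constraints for given $A$ and $B$.

The path $P$ lies in $G_i$, contains $x$, and has all its vertices of level $i$ on $A$.
Thus, the first vertex of $A$ is in $R_i(x,g)$.
By (1) and (2), there are at most $c^g\alpha^g$ choices of $A$.

In the far family $x$ lies on $B$, so there are at most $\alpha^g$ choices of $B$.
In the near family, some vertex $v$ of $B$ has an $i$-link of length at most $2g$ to a vertex $z$ of level $i$.
The union of $P$ and this link is a connected subgraph of $G_i$ with at most $3g$ vertices of level $i$, so $z \in R_i(x,3g)$.
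We choose $z$, then $v$, and then $B$.
By (1), (3), and (2), this gives at most $c^{3g}(4\alpha)^{2g}\alpha^g$ choices of $B$.

In both families, the number of constraints is at most
$$4^g\cdot c^g\alpha^g\cdot c^{3g}(4\alpha)^{2g}\alpha^g=\left(64c^4\alpha^4\right)^g=D^s\text{,}$$
as claimed.

Starting from an $f_{h,c}(m)$-list assignment, apply Lemma~\ref{lem:constraint} to the $2h$ families, one after another.
We end with an $m$-list assignment that satisfies all the constraints.
Each path with an even number of vertices now has two partners with disjoint lists, so this assignment is non-repetitive.
\end{proof}

It remains to put Lemmas~\ref{lem:leveling} and~\ref{lem:arch} together.

\begin{mainagain}\leavevmode\newline
For a minor-closed class $\mathcal{C}$, the following are equivalent.
\begin{itemize}
\item[(a)] For some $k$, all graphs in $\mathcal{C}$ are non-repetitively $k$-choosable.
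\item[(b)] Some tree is not in $\mathcal{C}$, and some garland is not in $\mathcal{C}$.
\item[(c)] For some polynomial $f$ and every $m \geq 1$, all graphs in $\mathcal{C}$ are non-repetitively $(f(m):m)$-choosable.
\end{itemize}
\end{mainagain}
\begin{proof}
Condition (c) with $m=1$ gives (a), and (a) implies (b) by Theorem~\ref{thm:lower}.
Assume that a tree $F$ and the garland $N_t$ are not in $\mathcal{C}$, and let $G \in \mathcal{C}$.
Neither $F$ nor $N_t$ is a minor of $G$.
By Theorem~\ref{thm:forest}, $G$ has a layout of width $w=\norm{V(F)}$.
By Lemma~\ref{lem:leveling}, it has a $c$-tame $h$-leveling, where $c$ and $h$ depend only on $w$ and $t$.
Lemma~\ref{lem:arch} gives (c) with $f=f_{h,c}$.
\end{proof}

\section{Discussion}

Outerplanar graphs have no $K_{2,3}$ minor, and so no $N_3$ minor.
Hence, a minor-closed class of outerplanar graphs admits lists of bounded size exactly when it has bounded pathwidth.

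For a single excluded minor $F$, lists of bounded size suffice exactly when every component of $F$ is a caterpillar.
Indeed, (b) says that $F$ is a forest and a minor of a garland.
Every forest of caterpillars is such a minor.
Any other forest contains the claw with each edge subdivided once, which is not a minor of any garland.

The list sizes that our proof gives are enormous, but Lemma~\ref{lem:constraint} can do much better when the structure is simple.
For trees of pathwidth $p$, the bound in~\cite{GJKM} is doubly exponential in $p$.
We show that $64h^2$ is enough, where $h=2p+1$.

By~\cite{GJKM}, such a tree can be partitioned into paths, called \emph{parts}, whose contraction yields a rooted tree of height at most $2p$.
Let the stage of a vertex be the depth of its part.
A path $P$ with an even number of vertices meets fewer than $2h$ parts.
Let $A$ be its intersection with the part of the smallest depth among them.
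As in Lemma~\ref{lem:arch}, one half of $P$ contains a subpath that lies in a single part, has $s \geq \norm{A}/(4h)$ vertices, and has all its partners on $A$.
This gives a constraint that matches two subpaths of parts.

Suppose that $x$ is regular for such a constraint of size $s$.
There are at most $s$ choices of the subpath through $x$.
The other subpath lies in the part of $x$ or in one of its ancestors, which gives at most $h$ choices.
It is within distance less than $4hs$ from the vertex of that part closest to $x$, which gives at most $8hs$ choices.
The two subpaths can be matched in two directions.
So, there are at most $16h^2s^2 \leq (16h^2)^s$ such constraints, and Lemma~\ref{lem:constraint} applies with $D=16h^2$ and $m=1$.

Lemma~\ref{lem:arch} also reaches beyond minor-closed classes.
For a graph of maximum degree $\Delta$, the $1$-leveling is $(\Delta+1)$-tame.
We do not have an analogue of Theorem~\ref{thm:main} for classes closed under topological minors, which would include this case.

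\appendix
\section{Leveling a layout}\label{app:layout}

The argument cuts the graph along pairwise disjoint bags of a path decomposition, as in~\cite{DJKW}.

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
We use induction on $w$.
For $w=0$ the graph is empty.
Let $Q$ be a maximal set of integers such that each of them lies in the interval of some vertex, and no two lie in the interval of the same vertex.
Give level $1$ to the vertices whose intervals meet $Q$.
By maximality, every integer that lies in some interval lies in the interval of a vertex of level $1$.
So, the layout of the remaining graph has width $w-1$, and induction assigns the levels $2,\ldots,w$.

Suppose that $v$ sees a vertex $z$ of level $1$, and let $q$ be the only element of $Q$ in $I(z)$.
An element of $Q$ strictly between $I(v)$ and $q$ would lie in the interval of an internal vertex of every path from $v$ to $z$, and that vertex would have level $1$.
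Thus, $q$ lies in $I(v)$, or is the nearest element of $Q$ on one of the two sides of $I(v)$.
There are at most three choices of $q$, and at most $3w$ choices of $z$.
\end{proof}

\end{document}
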